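\documentclass[a4paper,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ART}{\operatorname{ART}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\TS}{\operatorname{TS}}
\newcommand{\RRT}{\operatorname{RRT}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\cnt}{\operatorname{cnt}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
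\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Iterated jumps and some weak Ramseyan theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang proved the strong cone avoidance property for the Free Set Theorem, the Thin Set Theorem, the Rainbow Ramsey Theorem, and the Achromatic Ramsey Theorem with sufficiently many colors. We determine how far his theorem extends along the iterated Turing jumps. For a computable ordinal $\alpha$, each of the four families has strong cone avoidance for the $\alpha$-th jump if and only if $\alpha<\omega^2$. At $\omega^2$, even the Thin Set Theorem for pairs fails to have it. We also prove strong cone avoidance for arithmetic reducibility in all exponents, and find the least number of colors for which the Achromatic Ramsey Theorem has this property. These numbers count certain labelled forests, and begin with $1,2,8,47$.
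\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Several natural weakenings of Ramsey's Theorem cannot force their solutions to compute a given non-computable set, however complicated the instance is. This paper asks what they can force the \emph{jumps} of their solutions to compute.

We write $[X]^r$ for the set of $r$-element subsets of $X$, and consider four families of statements. The \emph{Achromatic Ramsey Theorem} $\ART^r_{<\infty,d}$ says that for each finite coloring $f$ of $[\omega]^r$ some infinite $H$ has $|f([H]^r)|\le d$. For $f:[\omega]^r\to\omega$, a set $H$ is \emph{free} if $f(\sigma)\notin H-\sigma$ for all $\sigma\in[H]^r$, is \emph{thin} if $f([H]^r)\neq\omega$, and is a \emph{rainbow} if $f$ is injective on $[H]^r$. The \emph{Free Set Theorem} $\FS^r$ and the \emph{Thin Set Theorem} $\TS^r$ provide infinite free sets and infinite thin sets. The \emph{Rainbow Ramsey Theorem} $\RRT^r_b$ provides an infinite rainbow when no color is used more than $b$ times. By $\FS$, $\TS$ and $\RRT$ we mean these statements for all $r$ and $b$.

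\begin{definition}
Let $\Phi$ be one of these statements and $\alpha$ a computable ordinal.
\begin{enumerate}
\item $\Phi$ has the \emph{strong $\alpha$-jump cone avoidance property} if, whenever $A\not\le_T B^{(\alpha)}$, every instance of $\Phi$, of any complexity, has a solution $H$ with $A\not\le_T(B\oplus H)^{(\alpha)}$.
\item $\Phi$ has the \emph{strong arithmetic cone avoidance property} if, whenever $A$ is not arithmetic in $B$, every instance has a solution $H$ such that $A$ is not arithmetic in $B\oplus H$.
\end{enumerate}
\end{definition}

The main theorem of Wang \cite{Wang} is the case $\alpha=0$ of (1), for $\FS$, $\TS$, $\RRT$, and $\ART^r_{<\infty,d}$ with $d$ large. Cholak and Patey \cite{CP} showed that the least such $d$ is the $r$-th Catalan number. For jumps, the closest earlier results concern small exponents. Monin and Patey \cite{MP} proved (1) for finite $\alpha$, (2), and the hyperarithmetic analogue of (2), for the pigeonhole principle. Levy Patey and Mimouni \cite{LM} treated finite jumps and arithmetic reducibility for the Erd\H{o}s--Moser theorem. Both papers name the control of iterated jumps for $\FS$, $\TS$ and $\RRT$ as a motivation.

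We settle the question for every computable ordinal.

\begin{theorem}\label{thm:main}
For a computable ordinal $\alpha$, the following are equivalent.
\begin{enumerate}
\item $\alpha<\omega^2$.
\item For every $r$ there is $d$ such that $\ART^r_{<\infty,d}$ has the strong $\alpha$-jump cone avoidance property.
\item $\FS$ has the strong $\alpha$-jump cone avoidance property.
\item $\TS$ has the strong $\alpha$-jump cone avoidance property.
\item $\RRT$ has the strong $\alpha$-jump cone avoidance property.
\end{enumerate}
\end{theorem}

In (2), $d$ must depend on $\alpha$ (see \S\ref{s:questions}), and we do not determine its least value. For arithmetic reducibility we do obtain the optimal bound. It is the number $a_r$ of \emph{patterns} of size $r$, defined in \S\ref{s:arith}.

\begin{theorem}\label{thm:arith}
$\ART^r_{<\infty,d}$ has the strong arithmetic cone avoidance property if and only if $d\ge a_r$. Moreover, $\FS$, $\TS$ and $\RRT$ have this property.
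\end{theorem}

The positive results build on several known ideas. Like Seetapun \cite{SS} and Wang, we use $\Pi^0_1$ classes to replace the given coloring by a simple auxiliary one. We take from \cite{MP} a tower of Scott ideals, one for each jump. As in \cite{LM}, auxiliary colorings are stored in the conditions as constraints. The difficulty is to keep these constraints compatible with each other. We handle it by choosing the auxiliary colorings along ultrafilters fixed in advance. Every color which the construction could need is then an iterated limit of the given coloring, as in the ultrafilter proof of Ramsey's Theorem, and only boundedly many limits arise. No induction on the exponent is needed.

The rest of the paper is arranged as follows.
\begin{itemize}
\item \S\ref{s:prelim} collects known results and introduces the notions of forcing.
\item \S\ref{s:pos} proves that (1) implies the other clauses of Theorem \ref{thm:main}.
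\item \S\ref{s:arith} proves Theorem \ref{thm:arith}.
\item \S\ref{s:neg} gives the counterexamples for $\alpha\ge\omega^2$.
\item \S\ref{s:questions} discusses what remains open.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Sequences and computation}

Finite subsets of $\omega$ are identified with increasing sequences, and $\tau\rho$ denotes $\tau\cup\rho$ when every element of $\tau$ is below every element of $\rho$. Two sequences are \emph{$i$-twins} if they have the same length and differ exactly at position $i$. Sets of finite objects are coded as reals, and so are finite colorings, with a fixed number of bits for each value. If $o$ is a finite partial function from $\omega$ to $2$, then $\Phi_e(Z\oplus o;x)\downarrow$ means that the computation halts without querying $o$ outside its domain.

\subsection{Some known results}

A \emph{Scott ideal} is a Turing ideal $\cM$ which meets every non-empty $\Pi^0_1$ class in Cantor space with a parameter in $\cM$. The next theorem follows from the basis theorems of Jockusch and Soare \cite{JS}. For (1), see \cite[\S2]{MP}.

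\begin{theorem}\label{thm:scott}
Let $Z$ be a real.
\begin{enumerate}
\item There are reals $C_j$ with $C_j'\le_T Z^{(j+1)}$ uniformly in $j$, such that the columns of $C_j$ form a Scott ideal $\cM_j$ containing $Z^{(j)}$.
\item If $A\not\le_T Z$, then some countable Scott ideal contains $Z$ but not $A$.
\end{enumerate}
\end{theorem}

In (1) we have $\cM_j\subseteq\cM_{j+1}$, and $\cA=\bigcup_j\cM_j$ is the Scott ideal of the sets arithmetic in $Z$.

A non-decreasing function $\mu$ is a \emph{modulus} for $S$ if every function which is eventually at least $\mu$ computes $S$.

\begin{theorem}\label{thm:hyp}
Let $\beta$ range over the ordinals below a computable ordinal with a fixed notation.
\begin{enumerate}
\item \textup{(Jockusch and McLaughlin \cite{JM})} $\emptyset^{(\beta)}$ has a modulus $\mu_\beta$ which is computable from $\emptyset^{(\beta)}$, uniformly in the notation for $\beta$.
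\item \textup{(Enderton and Putnam \cite{EP})} If $Y$ computes $\emptyset^{(\beta')}$ for all $\beta'<\beta$, then $Y''$ computes $\emptyset^{(\beta)}$.
\end{enumerate}
\end{theorem}

Both parts hold because the sets $\emptyset^{(\beta)}$ are uniformly $\Pi^0_2$ singletons. Our lower bounds use moduli through the following observation.

\begin{lemma}[Folklore]\label{lem:small}
Let $\mu$ be a modulus for $S\not\le_T Y$, and let $W$ be a $Y$-c.e.\ family of non-empty finite sets with unbounded minima. Then there are $\rho\in W$ with arbitrarily large minima such that $\max\rho<\mu(\min\rho)$.
\end{lemma}

\begin{proof}
Otherwise, send $x$ to $\max\rho$, where $\rho$ is the first member of $W$ found with $\min\rho\ge x$. This $Y$-computable function is eventually at least $\mu$.
\end{proof}

\subsection{Shadows}\label{ss:shadows}

\begin{lemma}\label{lem:shadow}
Let $\cM$ be a Scott ideal. There are an ultrafilter on a set $I$, and reals $X^t\in\cM$ for all reals $X$ and all $t\in I$, with the following property. If a $\Pi^0_1$ formula with parameters in $\cM$ holds of $X_1,\dots,X_n$, then it holds of $X_1^t,\dots,X_n^t$ for almost all $t$.
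\end{lemma}

\begin{proof}
Let $I$ consist of the finite sets of true statements $\varphi(X_1,\dots,X_n)$ of this kind. Given $t$, regard the $X$'s mentioned in $t$ as variables. Then $t$ defines a non-empty $\Pi^0_1$ class, and a member of this class in $\cM$ provides the $X^t$. Let $X^t=\emptyset$ for all other $X$. Take an ultrafilter containing $\{t:t\supseteq t_0\}$ for each $t_0\in I$.
\end{proof}

We call the $X^t$ the \emph{shadows} of $X$ in $\cM$. For almost all $t$, taking shadows fixes a given member of $\cM$, and commutes with a given Boolean operation or computable preimage. So an ultrafilter $U$ on the sets in $\cM$ extends to an ultrafilter
$$\{V: V^t\in U\text{ for almost all }t\},$$
which we call its \emph{lift}. The lift of the improper filter is improper.

We also need a definable way to lift from $\cM_j$ to $\cM_{j+1}$. Fix a non-principal ultrafilter $\cU$ on $\omega$ whose restriction to $\cM_j$, as a set of indices, is arithmetic in $Z$ uniformly in $j$. To obtain it, go through the columns of $C_0$, then those of $C_1$, and so on. Accept a set if it has infinite intersection with each finite intersection of previously accepted sets, and finally extend to an ultrafilter. Now, for $t<\omega$, take the first column of $C_j$ which satisfies the first $t$ of the $\Pi^0_1$ formulas with parameters in $\cM_j$ that hold of $C_{j+1}$. Use its columns as the shadows of the columns of $C_{j+1}$. With the ultrafilter $\cU$, these shadows satisfy Lemma \ref{lem:shadow} for reals in $\cM_{j+1}$, and they are arithmetic in $Z$ uniformly in $j$.

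\subsection{Ranked forcing}

Fix an exponent $r$. A \emph{frame} is a computable set $\Gamma$ of \emph{states}, with computable functions $\len:\Gamma\to r+1$ and $\rk:\Gamma\to\omega$. Its set of \emph{words} is
$$\Omega=\{(\gamma,\tau):\gamma\in\Gamma,\ \tau\in[\omega]^{\len\gamma}\},$$
and the rank of $(\gamma,\tau)$ is $\rk\gamma$.

An \emph{operator} $T$ assigns to each state $\gamma$ a filter $T_\gamma$ on $\Gamma\times[\omega]^{\le r}$. Either $T_\gamma$ is improper, and $T$ is \emph{idle} at $\gamma$, or $T_\gamma$ is an ultrafilter such that:
\begin{itemize}
\item[(T1)] almost all $(\delta,\rho)$ satisfy $\rk\delta<\rk\gamma$ and $\len\delta=\len\gamma+|\rho|$;
\item[(T2)] if $|\rho|>i$ for almost all $(\delta,\rho)$, then each set in $T_\gamma$ contains pairs $(\delta,\rho)$ and $(\delta,\rho')$ with $\rho$ and $\rho'$ $i$-twins.
\end{itemize}
By (T2), almost all $\rho$ lie above any given number. For $X\subseteq\Omega$ and a finite set $\cK$ of operators, let
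$$TX=\{(\gamma,\tau)\in\Omega:\{(\delta,\rho):(\delta,\tau\rho)\in X\}\in T_\gamma\},\qquad X^{\cK}=X\cap\bigcap_{T\in\cK}TX.$$
The \emph{product} $ST$ is defined by
$$V\in(ST)_\gamma\iff\{(\delta,\rho):\{(\varepsilon,\rho'):(\varepsilon,\rho\rho')\in V\}\in T_\delta\}\in S_\gamma.$$
It is an operator. To check (T2) at a position in $\rho'$, fix a suitable $(\delta,\rho)$ and use (T2) for $T_\delta$. At a position in $\rho$, use (T2) for $S_\gamma$ and intersect the two inner sets, which belong to the same $T_\delta$. As $(ST)X=S(TX)$,
\begin{equation}\label{eq:closed}
X^\cK\subseteq T(X^\cK)\quad\text{for all }T\in\cK,\text{ if $\cK$ is closed under products.}
\end{equation}

\begin{definition}
A \emph{ranked forcing over $Z$ of size $N$} consists of:
\begin{itemize}
\item a frame with ranks at most $N$, and at most $N$ operators of arbitrary complexity, called \emph{moves};
\item a $Z$-computable preorder $\PP$ with an initial condition $1$;
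\item $Z$-computable maps giving each $p\in\PP$ a finite \emph{content} $\cnt(p)\subseteq\Omega$ and a finite partial function $o(p)$ from $\omega$ to $2$, both of which can only grow under extension.
\end{itemize}
We require that $\cnt(1)$ has at most $N$ words, all of the form $(\gamma,\emptyset)$. Call $X\subseteq\Omega$ \emph{closed} if $X\subseteq TX$ for all moves $T$. We also require:
\begin{itemize}
\item[(R)] if $X$ is closed, $\cnt(p)\subseteq X$ and $x<\omega$, then some $q\le p$ has $\cnt(q)\subseteq X$ and $x\in\dom o(q)$.
\end{itemize}
A \emph{run} is a sequence $1=p_0\ge p_1\ge\cdots$ whose \emph{output} $O=\bigcup_s o(p_s)$ is total. A tuple $\tau$ \emph{occurs} in the run if some $(\gamma,\tau)$ belongs to some $\cnt(p_s)$.
\end{definition}

In the \emph{basic forcing}, the states are $0,\dots,r$, with $\len i=i$ and $\rk i=r-i$. So words are just tuples of length at most $r$. The conditions are the finite sets $\sigma$ under end extension, starting with $\emptyset$. We let $\cnt(\sigma)=[\sigma]^{\le r}$, and let $o(\sigma)$ be the characteristic function of $\sigma$ up to $\max\sigma$. The only move appends one number along a non-principal ultrafilter, and is idle at $r$. Clearly (R) holds. The output of a run is an infinite set all of whose $r$-tuples occur in the run.

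An operator \emph{on an ideal} $\cM$ is defined as above, using only sets in $\cM$. Let $\cK$ be a finite set of such operators. A set $W$ of conditions is \emph{$\cK$-large at $p$ in $\cM$} if for every $X\in\cM$ with $\cnt(p)\subseteq X^\cK$ there is $q\in W$ with $\cnt(q)\subseteq X$. Enlarging $\cK$ preserves largeness.

\begin{lemma}\label{lem:lift}
Consider either lifting of \S\ref{ss:shadows}, from a Scott ideal $\cM$ to a larger ideal. The lift of an operator is an operator. If $W$ is $\cK$-large at $p$ in $\cM$, and $\{\cnt(q):q\in W\}$ is c.e.\ in a member of $\cM$, then $W$ is large at $p$ in the larger ideal, for the lifts of the members of $\cK$.
\end{lemma}

\begin{proof}
(T1) concerns a computable set. Containing no $i$-twins is a $\Pi^0_1$ property, so almost every shadow of a counterexample to (T2) is a counterexample in $\cM$. Containing no $\cnt(q)$ with $q\in W$ is also $\Pi^0_1$. Finally, if $\cnt(p)\subseteq X^\cK$ for the lifted operators, then $\cnt(p)\subseteq(X^t)^\cK$ for almost all $t$.
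\end{proof}

\section{The Achromatic Ramsey Theorem and the Free Set Theorem}\label{s:pos}

This section proves the positive half of Theorem \ref{thm:main}. To treat the two theorems together, call a coloring $f$ of tuples by subsets of $\{0,\dots,r-1\}$ \emph{sparse} if $i\in f(\tau)$ implies that $i<|\tau|$ and that $i\notin f(\tau')$ for all $i$-twins $\tau'$ of $\tau$. A coloring with further arguments is sparse if it is sparse whenever those arguments are fixed. We identify the color $\emptyset$ with $0$.

\begin{theorem}\label{thm:pos}
For $\alpha<\omega^2$ and $r>0$ there is $d$ with the following property. If $A\not\le_T B^{(\alpha)}$ and $f$ is a finite coloring of $[\omega]^r$, then some infinite $H$ has $A\not\le_T(B\oplus H)^{(\alpha)}$ and $|f([H]^r)|\le d$. If $f$ is sparse, we can make $f([H]^r)=\{\emptyset\}$.
\end{theorem}

We first derive the results for the other families.

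\begin{corollary}\label{cor:pos}
For $\alpha<\omega^2$, each of $\FS$, $\TS$ and $\RRT$ has the strong $\alpha$-jump cone avoidance property.
\end{corollary}

\begin{proof}
As in \cite{Patey.moduli}, we view $g:[\omega]^{r-1}\to\omega$ as a finite coloring of $r$-tuples:
$$f(\tau)=\{i<r:g(\tau-\{\tau(i)\})=\tau(i)\}.$$
This $f$ is sparse, and $H$ is $g$-free if $f([H]^r)=\{\emptyset\}$. If $H$ is free, then $H-\{\min H\}$ is thin.

For $\RRT$ we use Wang's reduction \cite{Wang}. Suppose that each color is used at most $b$ times. For $i<b-1$, let $g_i(\sigma)=\min(\tau-\sigma)$, where $\tau$ is the $i$-th other tuple with the color of $\sigma$, and let $g_i(\sigma)=\min\sigma$ if there is no such $\tau$. A set which is free for all $g_i$ is a rainbow. We get one by $b-1$ applications of $\FS$, each time working inside the previous solution and joining that solution to $B$.
\end{proof}

Theorem \ref{thm:pos} rests on two propositions. The first controls finitely many jumps, and the second controls $\omega$ jumps.

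\begin{proposition}\label{prp:finite}
For all $N$ and $k$ there is $d$ with the following property. Let $\PP$ be a ranked forcing over $Z$ of size $N$, let $A\not\le_T Z^{(k)}$, and let $f:[\omega]^r\to c$. Then there is a run with output $O$ such that $A\not\le_T(Z\oplus O)^{(k)}$, and $f$ takes at most $d$ values on the $r$-tuples occurring in the run. If $f$ is sparse, it can be made to take only the value $\emptyset$ there.
\end{proposition}

\begin{proposition}\label{prp:omega}
Let $\PP$ be a ranked forcing over $Z$ of size $N$. There is a ranked forcing $\PP^\omega$ over $Z^{(\omega)}$, of a size depending only on $N$, with the following property. Each run of $\PP^\omega$, with output $O^*$, determines a run of $\PP$ in which the same tuples occur and whose output $O$ satisfies $(Z\oplus O)^{(\omega)}\le_T Z\oplus O^*$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
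Write $\alpha=\omega\cdot m+k$. Apply Proposition \ref{prp:omega} $m$ times, starting with the basic forcing over $B$. The result is a ranked forcing over $Z=B^{(\omega\cdot m)}$, of a size depending only on $r$ and $m$. Each of its runs determines an infinite $H$ whose $r$-tuples all occur in the run, and the output $O$ satisfies $(B\oplus H)^{(\omega\cdot m)}\le_T Z\oplus O$. Now apply Proposition \ref{prp:finite}.
\end{proof}

We prove Proposition \ref{prp:finite} in \S\ref{ss:theta} and \S\ref{ss:run}, by choosing the set $\theta$ of colors first and the run afterwards. Proposition \ref{prp:omega} is proved in \S\ref{ss:omega}.

\subsection{The construction of $\theta$}\label{ss:theta}

Fix the data of Proposition \ref{prp:finite}. For $j<k$, take $\cM_j$ and $C_j$ from Theorem \ref{thm:scott}(1). In this subsection and the next, $\cM_k$ is instead a countable Scott ideal containing $Z^{(k)}$ but not $A$. For each $j\le k$, fix shadows in $\cM_j$ by Lemma \ref{lem:shadow}.

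For each $n$, let $(Y^{j,n}_a:a<\omega)$ list the $c$-colorings of $\omega^n\times\Omega$ in $\cM_j$. If $f$ is sparse, list only the sparse ones. For $j<k$ we take these lists uniformly computable in $C_j$. This is possible in the sparse case too, since a computable procedure makes any coloring sparse and leaves sparse colorings unchanged: delete $i$ from the color of $\tau$ if $i\ge|\tau|$, or if $i$ is in the color of an $i$-twin $\tau'$ with $\tau'(i)<\tau(i)$. We omit the superscript $n$.

We generate formal \emph{names} $\pi$ together with colorings $F_\pi$. A name has a \emph{depth} $\dep\pi\le N$ and a finite list of number variables. Each variable has a \emph{sort} $(j,\pi')$, where $j\le k$ is its \emph{level} and $\pi'$ is an earlier name. The arguments of $F_\pi$ are these variables and a word. A name is \emph{$j$-hidden} unless it has the form $S_i\pi'$ with $i\le j$. The rules are as follows.

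\begin{itemize}
\item[(N1)] The initial name $\iota$ has depth $0$ and no variables. Let $F_\iota(\gamma,\tau)=f(\tau)$ if $|\tau|=r$, and $0$ otherwise.

\item[(N2)] If $T$ is a move and $\dep\pi<N$, then $T\pi$ is a name of depth $\dep\pi+1$ with the same variables. Let
$$F_{T\pi}(\bar a,(\gamma,\tau))=\lim_{(\delta,\rho)\to T_\gamma}F_\pi(\bar a,(\delta,\tau\rho)),$$
or $0$ if $T$ is idle at $\gamma$.

\item[(N3)] Let $\pi$ be $j$-hidden, with variables $\bar u$ of level $\ge j$ and $\bar v$ of level $<j$. Then $S_j\pi$ is a name of the same depth. Its variables are $\bar v$ and a new variable $a$ of sort $(j,\pi)$, and
$$F_{S_j\pi}(a,\bar v,w)=Y^j_a(\bar v,w).$$
For given values of $\bar u$, let $e^{j,\pi}_t(\bar u)$ be the least $a$ such that $Y^j_a$ is the $t$-th shadow in $\cM_j$ of the coloring $F_\pi(\bar u,\cdot,\cdot)$. It exists for almost all $t$.

\item[(N4)] Let $\pi$ be $j$-hidden, and let $J$ be a non-empty set of its variables of level $j$. Then $L_J\pi$ is a name of the same depth. Its variables come from those of $\pi$ by replacing each $a\in J$, of sort $(j,\pi')$ say, by a fresh copy $\bar u_a$ of the variables of $\pi'$ of level $\ge j$. To define $F_{L_J\pi}$, substitute $e_t^{j,\pi'}(\bar u_a)$ for each $a\in J$ in $F_\pi$, with the same $t$, and take the limit over $t$.
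\end{itemize}

\begin{lemma}\label{lem:names}
The number of names is finite, with a bound depending only on $N$ and $k$.
\end{lemma}

\begin{proof}
The names form a finitely branching tree, determined by $N$, $k$ and the number of moves. We show that it has no infinite branch.

Let $\mathbf e_0,\dots,\mathbf e_k$ be the unit vectors with $k+1$ coordinates. Define the weight of a variable of sort $(j,\pi')$ to be $\mathbf e_j$ plus the weights of the variables of $\pi'$ of level $\ge j$. Let $v(\pi)$ be the total weight of the variables of $\pi$. Then
$$v(T\pi)=v(\pi),\qquad v(S_j\pi)=v(\pi)+\mathbf e_j,\qquad v(L_J\pi)=v(\pi)-|J|\,\mathbf e_j.$$
A name $S_i\pi$ is $j$-hidden only for $j<i$. So consecutive uses of (N3) have strictly decreasing levels, and a use of (N4) directly after them has a still smaller level. An infinite branch would therefore split into segments, each consisting of at most $k+1$ uses of (N3) followed by one use of (N2) or (N4). Each segment decreases $(N-\dep\pi,v(\pi)_0,\dots,v(\pi)_k)$ lexicographically, which cannot go on forever.
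\end{proof}

Let
$$\theta=\{F_\pi(w):\pi\text{ has no variables and }w\in\cnt(1)\}.$$
By Lemma \ref{lem:names}, $|\theta|$ has a bound $d$ depending only on $N$ and $k$.

\begin{lemma}\label{lem:sparse}
If $f$ is sparse, then every $F_\pi$ is sparse. Hence $\theta\subseteq\{\emptyset\}$.
\end{lemma}

\begin{proof}
Only (N2) needs comment. Suppose that $i\in F_{T\pi}(\bar a,(\gamma,\tau))$. Then $i\in F_\pi(\bar a,(\delta,\tau\rho))$, and so $i<|\tau\rho|$, for almost all $(\delta,\rho)$. If $i\ge|\tau|$, then (T2) contradicts the sparseness of $F_\pi$. If also $i\in F_{T\pi}(\bar a,(\gamma,\tau'))$ for an $i$-twin $\tau'$, then a pair $(\delta,\rho)$ which works for both $\tau$ and $\tau'$ gives a contradiction. The last claim follows since the tuples in $\cnt(1)$ are empty.
\end{proof}

A \emph{letter} of level $j$ is a triple $(j,\pi,a)$, with $\pi$ a $j$-hidden name and $a<\omega$. Let $E$ be a finite set of letters. An assignment to variables is \emph{from $E$} if each variable of sort $(j,\pi)$ receives a value $a$ with $(j,\pi,a)\in E$. Let
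$$X_E=\{w\in\Omega: F_\pi(\bar a,w)\in\theta\text{ whenever }\dep\pi\le\rk w\text{ and }\bar a\text{ is from }E\}.$$
Note that $\cnt(1)\subseteq X_\emptyset$. For $j\le k$, let
$$E^j_t=E\cup\{(j,\pi,e^{j,\pi}_t(\bar u)):\pi\text{ is $j$-hidden and }\bar u\text{ is from }E\}.$$

\begin{lemma}\label{lem:XE}
$X_E$ is closed. If $w\in X_E$ and $j\le k$, then $w\in X_{E^j_t}$ for almost all $t$.
\end{lemma}

\begin{proof}
Let $w=(\gamma,\tau)\in X_E$, and let $T$ be a move which is not idle at $\gamma$. Almost all $(\delta,\rho)$ have the same rank $n<\rk\gamma$. If $\dep\pi\le n$ and $\bar a$ is from $E$, then $T\pi$ is a name of depth at most $\rk w$. So $F_{T\pi}(\bar a,w)\in\theta$, that is, $F_\pi(\bar a,(\delta,\tau\rho))\in\theta$ almost always. There are finitely many $\pi$ and $\bar a$, so $w\in TX_E$.

For the second claim, fix $\pi$ with $\dep\pi\le\rk w$. An assignment from $E^j_t$ is described by a set $J$ of variables which receive values $e^{j,\pi'}_t(\bar u_a)$, by the tuples $\bar u_a$ from $E$, and by values from $E$ for the other variables. There are finitely many descriptions, and they do not depend on $t$. So it suffices to treat one description, with $J\ne\emptyset$.

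If $\pi$ is $j$-hidden, then the value of $F_\pi$ is almost always a value of $F_{L_J\pi}$ at $w$ and an assignment from $E$. Otherwise, as $\pi$ has a variable of level $j$, we have $\pi=S_j\pi'$ and $J=\{a\}$. The value is then that of a shadow of $F_{\pi'}(\bar u_a,\cdot,\cdot)$ at $(\bar v,w)$, which is almost always $F_{\pi'}(\bar u_a,\bar v,w)$. In both cases the value lies in $\theta$.
\end{proof}

\subsection{The construction of the run}\label{ss:run}

We define preorders $\QQ_j$ for $j\le k$. A member $q$ of $\QQ_j$ carries a condition of $\PP$, whose content we denote by $\cnt(q)$, a finite set $E(q)$ of letters of levels below $j$, and finite functions $o_0(q),\dots,o_j(q)$. It \emph{obeys} a letter $(j,\pi,a)$ if $F_{S_j\pi}(a,\bar v,w)\in\theta$ for all $\bar v$ from $E(q)$ and all $w\in\cnt(q)$ with $\rk w\ge\dep\pi$.

Let $\QQ_0=\PP$, with $o_0=o$. For $j<k$, let $\QQ_{j+1}$ consist of the triples $(q,D,o_{j+1})$ such that $q\in\QQ_j$, $D$ is a finite set of letters of level $j$ obeyed by $q$, and for all $x$:
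\begin{itemize}
\item[(Q1)] if $o_{j+1}(x)=1$, then $\Phi_x(Z\oplus o_j(q);x)\downarrow$;
\item[(Q2)] if $o_{j+1}(x)=0$, then no $q'\le q$ obeying $D$ has $\Phi_x(Z\oplus o_j(q');x)\downarrow$.
\end{itemize}
A triple is extended by extending $q$ and enlarging $D$ and $o_{j+1}$. Since $C_j'\le_T Z^{(j+1)}$, induction shows that $\QQ_j$ is $Z^{(j)}$-computable.

A \emph{full condition} is a pair $(q,D)$, where $q\in\QQ_k$ obeys the finite set $D$ of letters of level $k$. It has a \emph{$j$-part} in $\QQ_j$ for each $j\le k$. It is \emph{valid} if its content is contained in $X_E$, where $E$ is the set of all its letters.

Fix a valid full condition, with letters $E$ and $j$-part $q$. Call $q'\le q$ in $\QQ_j$ \emph{acceptable} if $\cnt(q')\subseteq X_{E\cup E(q')}$. We get a valid extension by replacing $q$ with an acceptable $q'$. By Lemma \ref{lem:XE}, we also get one by replacing $E$ with $E^j_t$, for almost all $t$. Indeed, the clauses for the names $S_i\pi$ in the definition of validity say that all letters are obeyed, while (Q1) and (Q2) persist under extension.

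\begin{lemma}\label{lem:dichotomy}
In this situation, let $W\subseteq\QQ_j\times\QQ_j$ be c.e.\ in $Z^{(j)}$, and suppose that $W$ contains no pair of acceptable conditions. Then there is a valid extension with $j$-part $q$, and with a set $D'$ of letters of level $j$, such that $W$ contains no pair of extensions of $q$ which both obey $D'$.
\end{lemma}

\begin{proof}
Let $D$ be the set of letters of level $j$ in $E$. A condition $q'\le q$ obeys its own letters. So it is acceptable if and only if it obeys $D$ and
\begin{equation}\label{eq:acc}
F_\pi(\bar u,\bar v,w)\in\theta
\end{equation}
for all $j$-hidden $\pi$, all $\bar u$ from $E$, all $\bar v$ from $E(q')$, and all $w\in\cnt(q')$ with $\rk w\ge\dep\pi$. Here $\bar u$ and $\bar v$ are as in (N3). Thus the hypothesis is a $\Pi^0_1$ statement, with parameters in $\cM_j$, about the finitely many colorings $F_\pi(\bar u,\cdot,\cdot)$.

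Choose $t$ such that this statement holds of their shadows and $E^j_t$ gives a valid extension. If $q'\le q$ obeys the letters of level $j$ in $E^j_t$, then it obeys $D$ and satisfies \eqref{eq:acc} for the shadows. Hence no two such conditions form a pair in $W$.
\end{proof}

We build a descending sequence of valid full conditions, starting from $1$ with no letters and with $o_1,\dots,o_k$ empty. There are three kinds of steps.

\begin{enumerate}
\item To put $x$ into $\dom o_0$, apply (R) to the closed set $X_E$.

\item To put a new $x$ into $\dom o_{j+1}$, where $j<k$, let $W$ consist of the pairs $(q',q')$ with $\Phi_x(Z\oplus o_j(q');x)\downarrow$. If some such $q'$ is acceptable, pass to it and set $o_{j+1}(x)=1$. Otherwise apply Lemma \ref{lem:dichotomy} and set $o_{j+1}(x)=0$.

\item Given $e$, let $j=k$, and let $W$ consist of the pairs $(q',q'')$ such that $\Phi_e(Z\oplus o_k(q');x)\downarrow\ne\Phi_e(Z\oplus o_k(q'');x)\downarrow$ for some $x$. If $W$ contains a pair of acceptable conditions, pass to one whose computation disagrees with $A$. Otherwise apply Lemma \ref{lem:dichotomy}.
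\end{enumerate}

Take these steps for all $x$, $j$ and $e$, and let $O_j$ be the union of the functions $o_j$. The $0$-parts form a run with output $O_0$. By (Q1) and (Q2), $O_{j+1}=(Z\oplus O_j)'$. So $Z\oplus O_k\equiv_T(Z\oplus O_0)^{(k)}$.

Suppose that $\Phi_e(Z\oplus O_k)=A$. Then step (3) for $e$ used Lemma \ref{lem:dichotomy}, giving some $q$ and $D'$. All later $k$-parts extend $q$ and obey $D'$. Hence we can compute $A(x)$ by searching for any $q'\le q$ which obeys $D'$ and has $\Phi_e(Z\oplus o_k(q');x)\downarrow$. This puts $A$ in $\cM_k$, a contradiction.

Finally, validity for the name $\iota$ gives $f(\tau)\in\theta$ for each $r$-tuple $\tau$ occurring in the run. Together with Lemma \ref{lem:sparse}, this proves Proposition \ref{prp:finite}.

\subsection{The construction of $\PP^\omega$}\label{ss:omega}

Fix the data of Proposition \ref{prp:omega}, and take all $\cM_j$ from Theorem \ref{thm:scott}(1). Here \emph{arithmetic} means arithmetic in $Z$. We can now afford to spend finitely many jumps of $Z$ on each jump of the output. A condition will carry \emph{labels}, which record the ideals $\cM_j$ that are used.

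We first replace the moves by definable operators. Let $\cK$ be the set of products of one or more moves. A product of more than $N$ moves is idle everywhere, so $|\cK|$ is bounded in terms of $N$. By \eqref{eq:closed} and (R), each set
$$W_{p,x}=\{q\le p:x\in\dom o(q)\}$$
is $\cK$-large at $p$.

Code an operator $T$ on $\cM_0$ by the set of pairs $(\gamma,e)$ such that the $e$-th column of $C_0$ belongs to $T_\gamma$. Consider the $|\cK|$-tuples of operators on $\cM_0$ for which every $W_{p,x}$ is large at $p$ in $\cM_0$. These tuples are defined by an arithmetic list of requirements, each involving finitely many bits of the codes. So they form a $\Pi^0_1$ class relative to an arithmetic set. The class is non-empty, and hence has an arithmetic member $\cB_0$.

An operator on $\cA$ is \emph{tame} if its restriction to each $\cM_j$ is arithmetic. The product of two tame operators is defined on $\cA$ and is tame. Indeed, for $V\in\cM_j$, the sets to which $S_\gamma$ is applied in the definition of $ST$ are uniformly arithmetic, and so lie in a single $\cM_{j'}$.

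Let $R_jT$ be obtained by restricting $T$ to $\cM_j$ and lifting it successively to $\cM_{j+1},\cM_{j+2},\dots$, with the arithmetic shadows of \S\ref{ss:shadows}. It is tame if the restriction is arithmetic. Since each lift is an extension,
\begin{equation}\label{eq:R}
R_iR_jT=R_jR_iT=R_iT\qquad(i\le j).
\end{equation}

Let $\cB=\{R_0T:T\in\cB_0\}$. By Lemma \ref{lem:lift}, each $W_{p,x}$ is $\cB$-large at $p$ in $\cA$. For a finite set $G\subset\omega$ of labels, let $\cK_G$ be the closure of $\cB$ under products and under $R_j$ for $j\in G$. A term with more than $N$ occurrences of members of $\cB$ denotes the operator which is idle everywhere. By \eqref{eq:R}, a term needs at most one $R_j$ at each node of its tree of products. Hence:
\begin{itemize}
\item[(K)] $|\cK_G|$ is bounded in terms of $N$ and $|G|$, and each member of $\cK_G$ belongs to $\cK_{G_0}$ for some $G_0\subseteq G$ with $|G_0|\le2N$.
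\end{itemize}

We define \emph{admissible} sets $G$ and arithmetic preorders $\PP_G$ by recursion. A member of $\PP_G$ carries a condition of $\PP$, whose content it inherits, and finite functions $o_0,\dots,o_{|G|}$. The empty set is admissible, and $\PP_\emptyset=\PP$. Given an admissible $G$, choose $h(G)$ above all members of $G$ such that $\PP_G$ is $Z^{(h(G))}$-computable. For each $j\ge h(G)$, the set $G'=G\cup\{j\}$ is admissible. Let $\PP_{G'}$ consist of the triples $(q,Y,o)$ such that:
\begin{itemize}
\item $q\in\PP_G$, $Y$ is a subset of $\Omega$ in $\cM_j$ given by an index, and $\cnt(q)\subseteq Y^{\cK_{G'}}$;
\item if $o(x)=1$, then $\Phi_x(Z\oplus o_{|G|}(q);x)\downarrow$;
\item if $o(x)=0$, then no $q'\le q$ with $\cnt(q')\subseteq Y$ has $\Phi_x(Z\oplus o_{|G|}(q');x)\downarrow$.
\end{itemize}
The finite function $o$ serves as $o_{|G'|}$. A triple is extended by extending $q$, shrinking $Y$ and enlarging $o$.

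Once a definition of $\cB_0$ is fixed, arithmetic definitions of all these preorders can be written down effectively. So we can take $h$ computable, and the $\PP_G$ are uniformly $Z^{(\omega)}$-computable.

\begin{lemma}\label{lem:decide}
Let $G'=G\cup\{j\}$ be as above and $(q,Y,o)\in\PP_{G'}$. Let $W$ be a $Z^{(j)}$-c.e.\ set of extensions of $q$ in $\PP_G$.
\begin{enumerate}
\item If $W$ is $\cK_{G'}$-large at $q$ in $\cM_j$, then $\{(q',Y,o)\in\PP_{G'}:q'\in W\}$ is $R_j\cK_{G'}$-large at $(q,Y,o)$ in $\cA$.
\item Otherwise there is an extension $(q,Y',o)$ such that no $q'\in W$ has $\cnt(q')\subseteq Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:lift}, $W$ is $R_j\cK_{G'}$-large at $q$ in $\cA$. Let $X\in\cA$ satisfy $\cnt(q)\subseteq X^{R_j\cK_{G'}}$, and let $Y^*=Y^{\cK_{G'}}\in\cA$. Since $R_j\cK_{G'}\subseteq\cK_{G'}$, \eqref{eq:closed} gives $\cnt(q)\subseteq(X\cap Y^*)^{R_j\cK_{G'}}$. So some $q'\in W$ has $\cnt(q')\subseteq X\cap Y^*$, and then $(q',Y,o)\in\PP_{G'}$.

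(2) Intersect $Y$ with a witness in $\cM_j$ that $W$ is not large.
\end{proof}

\begin{lemma}\label{lem:total}
Let $G$ be admissible, $q\in\PP_G$, $l\le|G|$ and $x<\omega$. Then the set of $q'\le q$ with $x\in\dom o_l(q')$ is $\cK_G$-large at $q$ in $\cA$. If $j=\max G$, it is even $R_j\cK_G$-large.
\end{lemma}

\begin{proof}
We use induction on $|G|$. The case $G=\emptyset$ holds by the choice of $\cB$. If $l<|G|$, combine the induction hypothesis with Lemma \ref{lem:decide}(1). If $l=|G|>0$ and $x\notin\dom o_l(q)$, apply Lemma \ref{lem:decide} to the extensions which make $\Phi_x(Z\oplus o_{l-1};x)$ converge. Set $o_l(x)=1$ in the first case and $o_l(x)=0$ in the second.
\end{proof}

Fix shadows in $\cA$ by Lemma \ref{lem:shadow}, and let $\hat T$ be the lift of $T$ from $\cA$ to all sets. The large sets provided by the last two lemmata are arithmetic. So, by Lemma \ref{lem:lift}, they remain large for the operators $\hat T$ and arbitrary $X\subseteq\Omega$.

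We can now define $\PP^\omega$. Its states are the pairs $(\gamma,G)$, where $G\subset\omega$ has at most $2N\rk\gamma$ elements, with
$$\len(\gamma,G)=\len\gamma,\qquad\rk(\gamma,G)=(2N^2+1)\rk\gamma+(2N\rk\gamma-|G|).$$
At $(\gamma,G)$ we use the following ultrafilters.
\begin{itemize}
\item[(M1)] Let $T\in\cK_G$, let $\hat T_\gamma$ be proper and concentrate on states of rank $n$, and let $G_1\subseteq G$ with $|G_1|\le2Nn$. Take the image of $\hat T_\gamma$ under $(\delta,\rho)\mapsto((\delta,G_1),\rho)$.
\item[(M2)] If $|G|<2N\rk\gamma$, take the image of $\cU$ under $j\mapsto((\gamma,G\cup\{j\}),\emptyset)$.
\end{itemize}
They satisfy (T1) and (T2). By (K), their number is bounded in terms of $N$, so we can arrange them into boundedly many moves.

The conditions are the pairs $(G,q)$ with $G$ admissible and $q\in\PP_G$, starting with $(\emptyset,1)$. We let $(G',q')\le(G,q)$ if $G'$ end-extends $G$ and the part of $q'$ in $\PP_G$ extends $q$. The content of $(G,q)$ consists of the words $((\gamma,G_1),\tau)$ with $(\gamma,\tau)\in\cnt(q)$ and $G_1\subseteq G$. Its finite function sends $\langle l,x\rangle$ to $o_l(q)(x)$.

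To check (R), let $X$ be closed in the new frame. Let $X_G$ be the set of $(\gamma,\tau)\in\Omega$ such that all words $((\gamma,G_1),\tau)$ with $G_1\subseteq G$ belong to $X$. Thus $\cnt(G,q)\subseteq X$ if and only if $\cnt(q)\subseteq X_G$.

By (M2), each member of $X_G$ is in $X_{G\cup\{j\}}$ for almost all $j$. So, keeping the content in $X$, we can pass from $(G,q)$ to some $(G\cup\{j\},(q,\Omega,\emptyset))$, and repeat this until $|G|\ge l$.

Also, $X_G\subseteq\hat TX_G$ for $T\in\cK_G$. To see this, take $G_0$ from (K). Let $(\gamma,\tau)\in X_G$, and suppose that $\hat T_\gamma$ is proper and concentrates on rank $n<\rk\gamma$. For each $G_1\subseteq G$ with $|G_1|\le2Nn$, the pair $(\gamma,G_0\cup G_1)$ is a state. By (M1) at this state, $((\delta,G_1),\tau\rho)\in X$ for almost all $(\delta,\rho)$, as required. Now the lifted form of Lemma \ref{lem:total} gives $q'\le q$ with $\cnt(q')\subseteq X_G$ and $x\in\dom o_l(q')$. This proves (R).

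Finally, let $O_l$ be the $l$-th column of the output of a run of $\PP^\omega$. The parts in $\PP$ form a run with output $O_0$, in which the same tuples occur. By the definition of $\PP_G$, we have $O_{l+1}=(Z\oplus O_l)'$ for all $l$. This proves Proposition \ref{prp:omega}, and with it Theorem \ref{thm:pos}.

\section{Arithmetic reducibility}\label{s:arith}

This section proves Theorem \ref{thm:arith}. A \emph{labelled tree} is either a leaf $\bullet$ or an expression $[t_1\dots t_s]_j$, where $s\ge2$, $j<\omega$, the $t_i$ are labelled trees with all labels $\le j$, and all labels of $t_s$ are $<j$.

\begin{definition}
A \emph{pattern of size $r$} is a finite sequence of numbers and labelled trees such that:
\begin{itemize}
\item the numbers in it are $0,\dots,m-1$ in this order, for some $m\ge0$;
\item each of them is a label of some tree in the sequence;
\item each tree uses only labels which precede it in the sequence;
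\item the trees have $r$ leaves in total.
\end{itemize}
Let $a_r$ be the number of patterns of size $r$.
\end{definition}

The patterns of size $2$ are $(\bullet,\bullet)$ and $(0,[\bullet\bullet]_0)$. Those of size $3$ are
\begin{gather*}
(\bullet,\bullet,\bullet),\quad(0,[\bullet\bullet]_0,\bullet),\quad(0,\bullet,[\bullet\bullet]_0),\quad(\bullet,0,[\bullet\bullet]_0),\quad(0,[\bullet{\bullet}\bullet]_0),\\
(0,[[\bullet\bullet]_0\bullet]_0),\quad(0,1,[[\bullet\bullet]_0\bullet]_1),\quad(0,1,[\bullet[\bullet\bullet]_0]_1).
\end{gather*}
A similar count gives $a_4=47$. We first build a solution $H$ with at most $a_r$ colors, and then a coloring $f$ which shows that this is optimal.

\subsection{The construction of $H$}

Let $A$ be non-arithmetic in $B$, and let $f$ be a finite coloring of $[\omega]^r$. We apply \S\ref{ss:omega} to the basic forcing, with $Z=B$. The operators we need are given by single ultrafilters on sets $[\omega]^l$: they append an $l$-tuple if there is room, and are idle otherwise. Products and lifts respect this identification. Since one new element suffices to meet $W_{p,x}$, we may take $\cB=\{R_0\cU\}$. For labelled trees, put
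$$U_\bullet=R_0\cU,\qquad U_{[t_1\dots t_s]_j}=R_j(U_{t_1}\cdots U_{t_s}).$$

\begin{lemma}\label{lem:normal}
If the numbers $h(G)$ are chosen large enough, then the following holds for all admissible $G$. Apart from the idle operator, every member of $\cK_G$ is a product of operators $U_t$ with labels in $G$, and every member of $R_i\cK_G$ with $i\in G$ is a single such $U_t$.
\end{lemma}

\begin{proof}
This is clear for $G=\emptyset$. Assume it for $G$, and let $G'=G\cup\{j\}$ with $j\ge h(G)$. Let $T=U_{t_1}\cdots U_{t_s}$ have labels in $G'$ and at most $r$ leaves. It suffices to show that $R_iT$ is a single $U_t$ for each $i\in G'$.

Let $i=j$. The restriction of a product to $\cM_j$ depends on its last factor only through the restriction of that factor to $\cM_j$. So if $t_s$ has root label $j$, we may replace it by the list of its children without changing $R_jT$. We may thus assume that all labels of $t_s$ are below $j$. Then $R_jT=U_{[t_1\dots t_s]_j}$ if $s\ge2$, and $R_jT=U_{t_1}$ by \eqref{eq:R} if $s=1$.

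Let $i\in G$. The operator $T$ is given by a term built from members of $\cK_G$ by products and $R_j$. Let $T^-\in\cK_G$ come from erasing each $R_j$. We claim that, for each such term and each $n$, the operators $T$ and $T^-$ agree on $\cM_n$ for all large $j$. This follows by induction on the term. The operation $R_j$ changes nothing on $\cM_n$ if $j\ge n$. For a product $T_1T_2$, it suffices that $T_2$ agrees with $T_2^-$ on $\cM_n$, and that $T_1$ agrees with $T_1^-$ on an $\cM_{n'}$ determined by $n$ and $T_2^-$. Only finitely many terms arise. So, if $h(G)$ is large, $R_iT=R_iT^-$, and the hypothesis on $G$ applies.
\end{proof}

Let $\tau\in[\omega]^{\le r}$, and let $G$ be a finite set of labels. A \emph{completion} of $(\tau,G)$ is a finite list of steps of two kinds which brings the length of $\tau$ to $r$:
\begin{itemize}
\item choose a new label along $\cU$;
\item append a tuple along $\hat U_t$, where $t$ is a labelled tree whose labels are in $G$ or were chosen earlier.
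\end{itemize}
We require that each new label is used, so that there are finitely many completions. The \emph{color} of a completion is the corresponding iterated limit of $f$, with the first step outermost. The completions of $(\emptyset,\emptyset)$ are exactly the patterns of size $r$. Let $\theta$ be the set of their colors, so that $|\theta|\le a_r$. If $f$ is sparse, then $\theta=\{\emptyset\}$ by the proof of Lemma \ref{lem:sparse}.

Let $X_G$ be the set of $\tau$ such that all completions of $(\tau,G)$ have colors in $\theta$. The definition gives:
\begin{itemize}
\item[(H1)] $\emptyset\in X_\emptyset$, and $f(\tau)\in\theta$ for all $r$-tuples $\tau\in X_G$;
\item[(H2)] each $\tau\in X_G$ belongs to $X_{G\cup\{j\}}$ for almost all $j$;
\item[(H3)] $X_G\subseteq\hat U_tX_G$ for all $t$ with labels in $G$.
\end{itemize}

We build a descending sequence of conditions $(G,q)$ with $\cnt(q)\subseteq X_G$. By (H2), we can always add a label. By (H3) and Lemmata \ref{lem:normal} and \ref{lem:lift}, we can meet any arithmetic set of extensions which is $R_j\cK_G$-large at $q$ in $\cA$, where $j=\max G$. So Lemma \ref{lem:total} lets us make every $O_l$ total. Then $H=O_0$ is infinite, $f([H]^r)\subseteq\theta$, and $B\oplus O_l\equiv_T(B\oplus H)^{(l)}$.

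We interleave these steps with steps ensuring $A\ne\dom\Phi_e(B\oplus O_l)$, for all $e$ and $l$. First add labels until $|G|>l$. Let $j=\max G$, write the current member of $\PP_G$ as $(q,Y,o)$, and let
$$W_x=\{q'\le q:\Phi_e(B\oplus o_l(q');x)\downarrow\}.$$
The set of $x$ such that $W_x$ is $\cK_G$-large at $q$ in $\cM_j$ is arithmetic in $B$. So it differs from $A$ at some $x$. If $x\notin A$, Lemma \ref{lem:decide}(1) lets us make the computation at $x$ converge. If $x\in A$, Lemma \ref{lem:decide}(2) lets us make it diverge.

Hence $A$ is not arithmetic in $B\oplus H$. This proves the positive part of Theorem \ref{thm:arith} for $\ART^r_{<\infty,a_r}$. The claims for $\FS$, $\TS$ and $\RRT$ follow from the sparse case, as in Corollary \ref{cor:pos}.

\subsection{The construction of $f$}\label{ss:lower}

Cholak and Patey \cite{CP} obtained their lower bound from the approximations to a left-c.e.\ modulus. We use this idea at all finite levels at once.

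Let $\nu_{-1}(x)=x+1$. Enumerate $\emptyset^{(j+1)}$ relative to $\emptyset^{(j)}$, and let $\nu_{j,s}(x)$ be the maximum of $\nu_{j-1}(x)$ and the stages $\le s$ at which a number $\le x$ is enumerated. Let $\nu_j(x)=\max_s\nu_{j,s}(x)$. Then $\nu_j\le_T\emptyset^{(j+1)}$ is a modulus for $\emptyset^{(j+1)}$, and $(s,x)\mapsto\nu_{j,s}(x)$ is $\emptyset^{(j)}$-computable.

Let $g$ be a function with $g(x)>x$. We cut a finite set $\rho$ into \emph{$g$-blocks}: the first block is $\{y\in\rho:y<g(\min\rho)\}$, and the rest of $\rho$ is cut in the same way. Call $\rho$ \emph{$j$-small} if $\max\rho<\nu_j(\min\rho)$.

For $\rho$ which is $j$-small for some $j$, we define a labelled tree $\tr(\rho)$. If $|\rho|=1$, let $\tr(\rho)=\bullet$. Otherwise take the least such $j$, let $\rho_1,\dots,\rho_s$ be the $\nu_{j,\max\rho}$-blocks of $\rho$, and let
$$\tr(\rho)=[\tr(\rho_1)\dots\tr(\rho_s)]_j.$$
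All blocks are $j$-small. The last one is $(j-1)$-small, since $\nu_{j,y}(x)\le\max\{y,\nu_{j-1}(x)\}$. So $s\ge2$, and $\tr(\rho)$ is a labelled tree. Note that $\emptyset^{(j)}$ can compute $\tr(\rho)$ for any $\rho$ known to be $j$-small.

Suppose that $H$ is infinite and $\emptyset^{(\omega)}$ is not arithmetic in $H$. By Theorem \ref{thm:hyp}(2), the set $J=\{j:\emptyset^{(j+1)}\not\le_T H\oplus\emptyset^{(j)}\}$ is infinite.

\begin{lemma}\label{lem:realize}
Each labelled tree with labels in $J$ equals $\tr(\rho)$ for sets $\rho\subset H$ with arbitrarily large minima.
\end{lemma}

\begin{proof}
We use induction on the tree, the case of a leaf being trivial. Given $[t_1\dots t_s]_j$, let $W$ be the family of finite $\rho\subset H$ whose $\nu_{j,\max\rho}$-blocks have the trees $t_1,\dots,t_s$. It is computable in $H\oplus\emptyset^{(j)}$.

The minima in $W$ are unbounded. Indeed, choose $\rho_i\subset H$ successively with $\tr(\rho_i)=t_i$ and $\min\rho_{i+1}\ge\nu_j(\min\rho_i)$, and let $\rho=\rho_1\cdots\rho_s$. For $i<s$, the functions $\nu_{j,\max\rho}$ and $\nu_j$ agree at $\min\rho_i$. Also, $\rho_s$ is $(j-1)$-small. So the blocks of $\rho$ are the $\rho_i$, and $\rho\in W$.

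By Lemma \ref{lem:small}, $W$ has $j$-small members with arbitrarily large minima. They have at least two blocks, so they are not $(j-1)$-small. Hence they have the required tree.
\end{proof}

Let $g(x)=\nu_x(x)$. Given $\tau\in[\omega]^r$, list the trees of its $g$-blocks. The labels of a block are at most its minimum. Insert each label $j$ which occurs just before the first block with minimum $\ge j$, keeping the labels in increasing order, and rename the labels as $0,\dots,m-1$. Let $f(\tau)$ be the resulting pattern.

Every pattern is a value of $f$ on $[H]^r$. To see this, read the pattern from left to right. For a number, choose a label in $J$ above everything chosen so far. For a tree, use Lemma \ref{lem:realize} to choose a block whose minimum is above $g(y)$ for every $y$ chosen so far. Since $\nu_j(x)\le g(x)$ for $j\le x$, the chosen blocks are the $g$-blocks of their union.

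Thus $\emptyset^{(\omega)}$ is arithmetic in every infinite $H$ with $|f([H]^r)|<a_r$. This completes the proof of Theorem \ref{thm:arith}.

\section{The Thin Set Theorem}\label{s:neg}

This section proves that Theorem \ref{thm:pos} cannot be extended to any $\alpha\ge\omega^2$.

\begin{theorem}\label{thm:neg}
Let $\alpha\ge\omega^2$ be computable. There is $f:[\omega]^r\to\omega$ such that $\emptyset^{(\alpha+1)}\le_T H^{(\alpha)}$ for every infinite thin set $H$. We can take $r=2$ if $\alpha<\omega^\omega$, and $r=4$ otherwise.
\end{theorem}

We first show how this finishes the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:pos} and Corollary \ref{cor:pos}, (1) implies the other clauses. Suppose that $\alpha\ge\omega^2$. Take $A=\emptyset^{(\alpha+1)}$, $B=\emptyset$, and $f$ as in Theorem \ref{thm:neg}. Then (4) fails. A set on which $\min\{f,d\}$ takes at most $d$ values is thin for $f$, so (2) fails. A free set without its least element is thin, so (3) fails.

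For (5) we use a reduction of Patey \cite{Patey.rainbow}. Give $\{x\}\cup\tau$ and $\{y\}\cup\tau$ the same color when $x<y<\min\tau$ and $f(\tau)$ is the code of $(x,y)$. Make no other identifications among the $(r+1)$-tuples. Each color is used at most twice. If $x<y$ are the first two elements of a rainbow $H$, then $f$ omits the code of $(x,y)$ on $[H-\{x,y\}]^r$. So (5) fails.
\end{proof}

Now fix $\alpha$, and let $\kappa=\alpha+1$. Enumerating the notations below a notation for $\kappa+1$, we identify the ordinals $\le\kappa$ with the natural numbers, under a computable well-ordering $\prec$. We use $b,b'$ for such numbers, and keep $<$ for their numerical order. The moduli $\mu_{b'}$ of Theorem \ref{thm:hyp} with $b'\preceq b$ are uniformly computable in $\emptyset^{(b)}$. For $x<y$, let
$$\ell(x,y)=\text{the $\prec$-least }b<x\text{ such that }y<\mu_b(x),$$
which is undefined if there is no such $b$.

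Let $H$ be infinite with $\emptyset^{(\kappa)}\not\le_T H^{(\alpha)}$. We shall define $f$, independently of $H$, so that $f([H]^r)=\omega$. Call an ordinal $\beta$ with $0<\beta\le\kappa$ a \emph{cut} if $\emptyset^{(\beta)}\not\le_T H\oplus\emptyset^{(\beta')}$ for all $\beta'<\beta$.

\begin{lemma}\label{lem:cuts}
If $1\le e\le\omega$ and $\omega^e\le\alpha$, then the cuts have order type at least $\omega^e$.
\end{lemma}

\begin{proof}
Let $\zeta(\beta)$ be the order type of the cuts $\le\beta$. By induction, $\emptyset^{(\beta)}\le_T H^{(2\cdot\zeta(\beta))}$. This is immediate when $\beta$ is not a cut. If $\beta$ is a cut, then $\zeta(\beta)=\zeta+1$, where $H^{(2\cdot\zeta)}$ computes all earlier jumps, and Theorem \ref{thm:hyp}(2) applies. So $2\cdot\zeta(\kappa)>\alpha$. But $\zeta<\omega^e$ implies $2\cdot\zeta<\omega^e$.
\end{proof}

\subsection{The construction for $\alpha<\omega^\omega$}

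Apply the map $(x,y)\mapsto(\ell(x,y),x)$ repeatedly, for as long as it is defined. The first coordinate decreases, so the process stops. Let $f(x,y)$ be the number of steps taken from $(x,y)$.

Choose $e$ with $\omega^e\le\alpha<\omega^{e+1}$, so that $2\le e<\omega$. The limit ordinals $\le\kappa$ have order type less than $\omega^e$, and a union of two sets of ordinals of order type less than $\omega^e$ has order type less than $\omega^e$. By Lemma \ref{lem:cuts}, the cuts which are successor ordinals therefore have order type at least $\omega^2$. Divide the first $\omega^2$ of them into consecutive sets $K_0,K_1,\dots$ of order type $\omega$. Let $\delta_0=0$ and $\delta_{i+1}=\sup K_i$. Put $W_0=[H]^2$ and
$$W_{i+1}=\{(\ell(x,y),x):(x,y)\in W_i\text{ and }\ell(x,y)\prec\delta_{i+1}\}.$$
Then $W_i$ is c.e.\ in $H\oplus\emptyset^{(\delta_i)}$.

\begin{lemma}
For each $i$ there are infinitely many $x$ such that $(x,y)\in W_i$ for infinitely many $y$.
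\end{lemma}

\begin{proof}
This is clear for $i=0$. Assume it for $i$. Let $b\in K_i$, and let $b^-\succeq\delta_i$ be its ordinal predecessor. Consider the pairs $(x,y)\in W_i$ such that $x>b$, and $y\ge\mu_{b'}(x)$ for all $b'<x$ with $b'\preceq b^-$. They form a set which is c.e.\ in $H\oplus\emptyset^{(b^-)}$ and has unbounded minima. As $b$ is a cut, Lemma \ref{lem:small} gives such pairs with $y<\mu_b(x)$ and $x$ arbitrarily large. For these pairs $\ell(x,y)=b$. So, for each $b$ in the infinite set $K_i$, we have $(b,x)\in W_{i+1}$ for infinitely many $x$.
\end{proof}

For fixed $x$, the value $\ell(x,y)$ is undefined for all large $y$. So $W_i$ contains a pair at which $\ell$ is undefined. This pair is reached from a member of $[H]^2$ in exactly $i$ steps. Hence $f([H]^2)=\omega$.

\subsection{The construction for $\alpha\ge\omega^\omega$}

Now the cuts may all be limit ordinals. We use the oscillation method of Todor\v{c}evi\'c, surveyed in \cite{FV}. Compare the fact that the ordinals from $\omega^\omega$ on have infinite big Ramsey degrees \cite{MS}. Let
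$$\rec(b)=\{a:a\succeq b\text{ and no }a'<a\text{ satisfies }b\preceq a'\prec a\}.$$
This is a finite set with maximum $b$, so $\rec$ is injective. Each set $\{b:b\preceq a\}$ is clopen in the order topology, so $\rec$ is a continuous map into Cantor space. When $\ell(x,y)$ is defined, put $w(x,y)=\rec(\ell(x,y))\cup\{x\}$.

For finite sets $s$ and $t$, list their symmetric difference in increasing order and divide it into maximal segments lying in $s$ or lying in $t$. The \emph{oscillation} of $s$ and $t$ is the number of segments. For $x<y<x'<y'$, let $f(x,y,x',y')=m$ if $w(x,y)$ and $w(x',y')$ are defined and have oscillation $2m+2$. Let $f$ be $0$ in all other cases.

Let $C$ be the closure of the set of cuts. By Lemma \ref{lem:cuts}, $C$ has points of every finite Cantor--Bendixson rank. Say that $s$ \emph{extends $t$ beyond $n$} if $s\ne t$ and $s\cap[0,n]=t$.

\begin{lemma}\label{lem:osc}
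Let $b\in C$ and $n\ge b$.
\begin{enumerate}
\item If $b$ has rank at least $m+1$, then $\rec(b')$ extends $\rec(b)$ beyond $n$ for some $b'\in C$ of rank at least $m$.
\item There is $(x,y)\in[H]^2$ with $x>n$ such that $w(x,y)$ extends $\rec(b)$ beyond $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds since $\rec$ is continuous and injective. For (2), it suffices to show that each neighborhood of a cut $b_1$ contains values $\ell(x,y)$ with $(x,y)\in[H]^2$ and $x$ arbitrarily large. Let $b_0\prec b_1$. Consider the pairs $(x,y)\in[H]^2$ such that $x>b_1$, and $y\ge\mu_{b'}(x)$ for all $b'<x$ with $b'\preceq b_0$. They form an $H\oplus\emptyset^{(b_0)}$-computable set with unbounded minima. By Lemma \ref{lem:small}, there are such pairs with $y<\mu_{b_1}(x)$ and $x$ arbitrarily large. For them, $b_0\prec\ell(x,y)\preceq b_1$.
\end{proof}

Given $m$, take $b\in C$ of rank at least $m$, and start with $s=t=\rec(b)$. Extend $s$ and $t$ alternately, $m$ times each, by Lemma \ref{lem:osc}(1). Then use Lemma \ref{lem:osc}(2) to extend $s$ to some $w(x,y)$, and afterwards $t$ to some $w(x',y')$. Make each extension beyond all the numbers chosen before it. Then $x<y<x'<y'$ lie in $H$, and the oscillation is $2m+2$. Hence $f([H]^4)=\omega$, and Theorem \ref{thm:neg} is proved.

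\section{Remarks and Questions}\label{s:questions}

The number of colors in Theorem \ref{thm:pos} has to depend on $\alpha$, even for pairs. With $\nu_i$ as in \S\ref{ss:lower}, color $(x,y)$ by the number of $i\in\{0,\dots,k\}$ with $\nu_i(x)\le y$. The color $k+1$ appears on every infinite $H$. If $\emptyset^{(k+1)}\not\le_T H^{(k)}$, then $\emptyset^{(i+1)}\not\le_T H\oplus\emptyset^{(i)}$ for all $i\le k$. Lemma \ref{lem:small}, applied to the pairs in $H$ with $y\ge\nu_{i-1}(x)$, then shows that the color $i$ appears too. So the $k$-th jump requires at least $k+2$ colors, although $a_2=2$ colors suffice for arithmetic reducibility. We do not expect the upper bounds from Lemma \ref{lem:names} to be optimal.

\begin{question}
For $0<\alpha<\omega^2$, what is the least $d$ such that $\ART^r_{<\infty,d}$ has the strong $\alpha$-jump cone avoidance property?
\end{question}

The counterexample for pairs in \S\ref{s:neg} relies on successor cuts, and our other counterexample uses quadruples.

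\begin{question}
Do $\TS^2$ and $\TS^3$ have the strong $\omega^\omega$-jump cone avoidance property?
\end{question}

\end{document}
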